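\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}

\title[Prescribed Numbers of Elements and Prime Ideals]{Excellent Regular Local Rings with Prescribed Numbers of Elements and Prime Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

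\begin{document}

\begin{abstract}
For every $n\geq 2$ and in every characteristic, we construct an $n$-dimensional excellent regular local ring with a countable spectrum and $2^{\aleph_0}$ elements, the largest number possible. More generally, we determine all pairs $(|\spec B|,|B|)$ for local domains $B$, and for excellent local domains $B$, with a given completion of dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

The partially ordered sets that arise as spectra of commutative rings were described by M.~Hochster in \cite{Hochster}. For Noetherian rings, even the relation between the size of the ring and the size of its spectrum is a delicate matter. A local domain of dimension at most one has one or two prime ideals however large it is, so the problem begins in dimension two. C.~Colbert \cite{Colbert} found uncountable Noetherian domains with countable spectra in each dimension $n\geq2$. S.~Loepp and A.~Michaelsen \cite{LM} then showed that such a domain can be an excellent regular local ring, with completion $\Q[[x_1,\ldots,x_n]]$. The smallest and largest sizes of a local domain with a given completion, and of its spectrum, were found in \cite{BGLSZ}.

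The closest earlier work is that of S.~Loepp and T.~Yu \cite{LY2}. They characterized the completions of uncountable local domains with countable spectra, and did the same for excellent domains containing $\Q$. The rings constructed in \cite{LM} and \cite{LY2} have exactly $\aleph_1$ elements, whereas the elementary upper bound is $\cc=2^{\aleph_0}$. We attain this bound, remove the restriction on the characteristic, and settle the problem for spectra of every size. No hypothesis beyond ZFC is used, and \emph{countable} includes finite.

\begin{theorem}\label{main}
Let $T$ be a complete local ring of dimension at least two with residue field $k$, and suppose that $T$ is the completion of some local domain. Let $\kappa$ and $\lambda$ be cardinals. There is a local domain $B$ with $\widehat B\cong T$, $|\spec B|=\kappa$, and $|B|=\lambda$ if and only if
\begin{itemize}
\item[(a)] $k$ is countable and $\aleph_0\leq\kappa\leq\lambda\leq\cc$, or
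\item[(b)] $k$ is uncountable and $|k|\leq\kappa=\lambda\leq|k|^{\aleph_0}$.
\end{itemize}
If $T$ is the completion of some excellent local domain, then $B$ can be chosen to be excellent.
\end{theorem}

A complete regular local ring is itself an excellent local domain, so the whole theorem applies to it. This leads to the following statement.

\begin{cor}\label{maincor}
For $n\geq2$ and cardinals $\kappa,\lambda$, the following are equivalent.
\begin{itemize}
\item[(i)] Some $n$-dimensional Noetherian domain has $\kappa$ prime ideals and $\lambda$ elements.
\item[(ii)] Some $n$-dimensional excellent regular local ring has $\kappa$ prime ideals and $\lambda$ elements.
\item[(iii)] $\aleph_0\leq\kappa\leq\lambda\leq\max(\kappa,\cc)$.
\end{itemize}
In (ii) one may prescribe equal characteristic $0$, equal characteristic $p$, or mixed characteristic $(0,p)$, for any prime $p$.
\end{cor}

For (a) we start with a countable base ring $S$ and adjoin elements of $T$ in such a way that polynomial expressions in them are unit multiples of elements of $S$. This device is taken from \cite{LM} and \cite{LY2}; the former credits ideas of Colbert and W.~Zhu. We change it in three ways. First, the elements are indexed by the branches of a binary tree, in the spirit of Mycielski's construction of independent sets \cite{Mycielski}, so that $\cc$ of them appear at once. Second, we exempt certain polynomials from the requirement, which creates exactly $\kappa$ new prime ideals. Third, in characteristic $p$ each adjoined element is a linear function of the $p$th power of another, which forces excellence. The main point of (b) is that no such construction is possible over an uncountable residue field: the ring then has as many prime ideals as elements.

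Section 2 collects preliminaries, and section 3 provides base rings of all possible sizes. Section 4 contains two lemmas used to make the choices in the construction, which is carried out in section 5. We establish the properties of the resulting ring in section 6. In section 7 we treat uncountable residue fields and finish the proofs.

\section{Preliminaries}

A ring with exactly one maximal ideal is called \emph{quasi-local}, and \emph{local} if it is also Noetherian. Throughout, $(T,M)$ is a complete local ring of dimension $d\geq2$ with residue field $k$. A \emph{precompletion} is a local subring $(R,R\cap M)$ of $T$ for which $\widehat R\to T$ is an isomorphism. In that case $T$ is faithfully flat over $R$. In particular, nonzero elements of a domain precompletion are nonzerodivisors of $T$. We write $k(P)$ for the residue field at a prime ideal $P$.

\begin{prop}[{\cite[Proposition 1]{Heitmann}}]\label{heitmann}
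A quasi-local subring $(B,B\cap M)$ of $T$ is a precompletion provided that $B\to T/M^2$ is onto and $IT\cap B=I$ for all finitely generated ideals $I$ of $B$.
\end{prop}

The surjectivity holds as soon as $B$ maps onto $k$ and contains generators of $M$. The next lemma is a variant of the Noetherian Flatness Theorem of Heinzer, Rotthaus, and Wiegand \cite{HRW}.

\begin{lemma}\label{flat}
Let $S$ be a domain precompletion and $W\subseteq S\setminus\{0\}$ a multiplicative set. Let $S\subseteq C\subseteq T$ be a ring with $C=S+sC$ for all $s\in W$, and put $B=C_{C\cap M}$. Then $S/sS=B/sB$ for all $s\in W$. If $W^{-1}T$ is flat over $W^{-1}B$, then $B$ is a precompletion.
\end{lemma}

\begin{proof}
The map $S/sS\to C/sC$ is onto by hypothesis, and it is injective because $sT\cap S=sS$. Elements of $C\setminus M$ are therefore units modulo $s$, and $S/sS=C/sC=B/sB$.

Assume that $W^{-1}T$ is flat over $W^{-1}B$, and let $i>0$. Suppose that a $B$-module $N$ is killed by $s\in W$. Since $s$ is a nonzerodivisor on $B$ and on $T$,
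\[\Tor_i^B(N,T)=\Tor_i^{S/sS}(N,T/sT)=0.\]
By taking direct limits, $\Tor_i^B(-,T)$ vanishes on all $W$-torsion modules. It also vanishes on $W^{-1}B$-modules. For any $B$-module $N$, the kernel and cokernel of $N\to W^{-1}N$ are $W$-torsion, so the long exact sequences give $\Tor_1^B(N,T)=0$. The local map $B\to T$ is thus faithfully flat, and Proposition \ref{heitmann} applies.
\end{proof}

We recall some facts about excellence; see \cite[\S\S31--32]{Matsumura} and \cite[7.8.3]{EGA}. A map of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibers. Compositions of regular maps are regular. Regularity of rings ascends along regular maps and descends along faithfully flat maps. A local domain $R$ is excellent if and only if $R\to\widehat R$ is regular and $\widehat R$ is equidimensional, and then $\widehat R$ is reduced. Complete local rings are excellent. A finitely generated algebra over an excellent ring has open regular locus and, if it is a domain, finite normalization.

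Consequently, once $T$ has one excellent domain precompletion, any other domain precompletion is excellent as soon as its formal fibers are geometrically regular.

\begin{lemma}\label{unramified}
Let $S\subseteq B$ be domain precompletions. If $S$ is excellent and $\Omega_{B/S}=0$, then $B$ is excellent.
\end{lemma}

\begin{proof}
A local ring containing a field is geometrically regular over that field if and only if it is formally smooth over it for the topology of the maximal ideal \cite[Theorem 28.7]{Matsumura}. Let $Q\in\spec T$, $P=Q\cap B$, and $\pp=Q\cap S$. Then $F=(T/\pp T)_Q$ is formally smooth over $k(\pp)$. It is also an algebra over $B'=B\otimes_Sk(\pp)$, and $\Omega_{B'/k(\pp)}=0$. Hence a $k(\pp)$-algebra lifting of a $B'$-algebra map across a square-zero extension of $B'$-algebras is automatically $B'$-linear. So $F$ is formally smooth over $B'$. By base change, $(T/PT)_Q$ is formally smooth, and thus geometrically regular, over $k(P)$.
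\end{proof}

All the elements that we adjoin will come from the following observation.

\begin{lemma}\label{limit}
Given an integer $e\geq1$ and elements $a_j\in T$, $c_j\in M$ for $j\geq1$, there are $v_j\in T$ with $v_j=a_j+c_jv_{j+1}^e$ for all $j$.
\end{lemma}

\begin{proof}
The maps $\psi_j(x)=a_j+c_jx^e$ satisfy $\psi_j(x)-\psi_j(x')\in(x-x')M$. We may therefore take $v_j=\lim_{N\to\infty}\psi_j\circ\cdots\circ\psi_N(0)$.
\end{proof}

The last lemma of this section records known bounds; compare \cite[Section 3]{BGLSZ}.

\begin{lemma}\label{bounds}
If $(R,\mm)$ is a local domain of dimension at least two with residue field $k$, then $\max(\aleph_0,|k|)\leq|\spec R|\leq|R|\leq|k|^{\aleph_0}$.
\end{lemma}

\begin{proof}
Choose $x,y\in\mm$ lying in no common height one prime. Let $t$ range over a set of representatives for $k$. Each element $x-ty$ lies in a height one prime, and no two lie in the same one. The same is true of the elements $x-y^j$ for $j\geq1$. This gives the first inequality. The second holds because ideals are finitely generated, and the third because $R$ embeds in $\prod_jR/\mm^j$.
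\end{proof}

\section{Construction of the Base Ring}

In this section we control the size of a precompletion, without regard to its spectrum. To make a ring smaller we use a L\"owenheim--Skolem argument. For related constructions, see \cite{BGLSZ} in the nonexcellent case and \cite{LM,LY1} when $\Q\subseteq T$.

\begin{lemma}\label{down}
Let $A$ be a domain precompletion and let $\max(\aleph_0,|k|)\leq\lambda\leq|A|$. There is a precompletion $S\subseteq A$ with $|S|=\lambda$, which is excellent if $A$ is.
\end{lemma}

\begin{proof}
Start with a subset of $A$ of size $\lambda$ containing $1$, representatives for $k$, and generators of $A\cap M$. In countably many rounds, close it under the following operations.
\begin{enumerate}
\item Add differences, products, and inverses of units of $A$.
\item If $b,b_1,\ldots,b_r$ are in the set and $b\in(b_1,\ldots,b_r)A$, add the coefficients of one expression of $b$ in terms of the $b_i$.
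\item If $A$ is excellent, consider $A'=A[Y_1,\ldots,Y_r]/(G)$ for each finite list $G$ of polynomials with coefficients in the set. If $A'$ has two nonzero elements with product zero, add the coefficients of polynomials representing one such pair. If $A'$ is a domain, add the coefficients of a polynomial representing some $h\neq0$ for which $A'_h$ is regular.
\end{enumerate}
The result is a quasi-local ring $(S,S\cap M)$ of size $\lambda$. It satisfies $IT\cap S=IA\cap S=I$ for finitely generated ideals $I$, so it is a precompletion. As $T$ is faithfully flat over both $S$ and $A$, the map $S\to A$ is faithfully flat.

Suppose that $A$ is excellent. Let $P\in\spec S$ and let $L$ be a finite extension of $k(P)$. Write $L=\Frac S'$ for a domain $S'=S[Y_1,\ldots,Y_r]/(G)$. Then $S'$ is a subring of $A'=A\otimes_SS'$. By (3), if $A'$ were not a domain then $S'$ would not be one. So $A'$ is a domain, and by (3) again $A'_h$ is regular for some nonzero $h\in S'$. Its localization $A\otimes_SL$ is then regular. Thus $S\to A$ is regular, and so is $S\to T$.
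\end{proof}

To make a ring larger we use a result of Charters and Loepp, together with a separate argument in characteristic $p$.

\begin{prop}[{\cite[Lemma 2.8]{CL}}]\label{CL}
Let $\mathcal G$ be a set of nonmaximal primes of $T$ that contains $\Ass T$, is closed under passing to smaller primes, and has finitely many maximal members. Assume that each member meets the prime subring of $T$ in zero. Then there is a domain precompletion $B$ such that $\mathcal G=\{Q\in\spec T:Q\cap B=0\}$ and $B/I$ is complete for every nonzero ideal $I$.
\end{prop}

\begin{lemma}\label{up}
If $T$ has a domain precompletion $A$, then it has a domain precompletion $B$ with $|B|=|k|^{\aleph_0}$, which is excellent if $A$ is.
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the primes contained in an associated prime of $T$. They meet $A$ in zero, so Proposition \ref{CL} gives a ring $B$. For a nonzero nonmaximal prime $P$, the complete local domain $B/P$ is not a field, so it has $|k|^{\aleph_0}$ elements. Hence $|B|=|k|^{\aleph_0}$. The formal fiber of $B$ at any nonzero prime $P$ is $k(P)$. If $A$ is excellent, then $T$ is reduced and the generic formal fiber of $B$ is a finite product of fields. This proves the lemma unless $A$ is excellent of characteristic $p>0$, which we now assume.

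Consider the domain precompletions $B\supseteq A$ with $\Omega_{B/A}=0$. By Proposition \ref{heitmann}, this family is closed under unions of nonempty chains. Let $B$ be a maximal member. It is excellent by Lemma \ref{unramified}. Suppose that $|B|<|k|^{\aleph_0}$.

Fix a nonzero $c\in B\cap M$ and a set of representatives for $k$ in $B$. For each sequence $(t_j)$ of representatives, Lemma \ref{limit} gives elements $u_j=t_j+cu_{j+1}^p$ of $T$. The elements $u_1$ attached to two different sequences differ by a unit times a power of $c$. Let $\mathcal Q$ be the set of primes $Q$ with $c\notin Q$ and $Q\in\Ass(T/PT)$ for some $P\in\spec B$; by flatness, $P=Q\cap B$. We have $|\mathcal Q|\leq|B|$. For each $Q\in\mathcal Q$, at most $|B|$ sequences make $u_1+Q$ algebraic over $B/(Q\cap B)$. So we can choose a sequence for which $u_1+Q$ is transcendental for all $Q\in\mathcal Q$. The same then holds for each $u_j$, because $u_1\in B[u_j]$.

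Taking $P=0$ shows that $B[u_j]$ is a polynomial ring over $B$. For every $P$, the module $T[1/c]\otimes_Bk(P)$ is torsion-free, hence flat, over the principal ideal domain $B[u_j]\otimes_Bk(P)$. Since $T[1/c]$ is flat over $B$, the fiberwise flatness criterion for Noetherian rings \cite[Tag 00MP]{Stacks} shows that it is flat over $B[u_j]$. It is therefore flat over the domain $C=\bigcup_jB[u_j]$. Also $C=B+cC$, so $C=B+c^iC$ for all $i$. By Lemma \ref{flat}, $B'=C_{C\cap M}$ is a domain precompletion. The equations $u_j=t_j+cu_{j+1}^p$ give $\Omega_{B'/B}=0$, and so $\Omega_{B'/A}=0$. As $u_1\notin B$, this contradicts maximality.
\end{proof}

Applying Lemma \ref{up} and then Lemma \ref{down}, we obtain the base rings.

\begin{theorem}\label{base}
Suppose that $T$ has a domain precompletion, and let $\max(\aleph_0,|k|)\leq\lambda\leq|k|^{\aleph_0}$. Then $T$ has a domain precompletion of cardinality $\lambda$. It can be chosen to be excellent if $T$ has an excellent domain precompletion. \qed
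\end{theorem}

\section{Definitions and Lemmas}

In sections 4--6, $(S,\mm)$ is an arbitrary countable domain precompletion and $K=\Frac S$. A subscript $K$ denotes localization at $S\setminus\{0\}$. We set $e=1$ if $K$ has characteristic $0$, which includes the case where $S$ has mixed characteristic. We set $e=p$ if $K$ has characteristic $p>0$.

\begin{definition}
Two elements of $S$ are \emph{coprime} if no height one prime of $S$ contains both. A polynomial over $S$ is \emph{primitive} if no height one prime of $S$ contains all its coefficients.
\end{definition}

Products of primitive polynomials are primitive. The first lemma is of the same type as the results on coprime values in \cite{BDN}.

\begin{lemma}\label{coprime}
Let $F_1,\ldots,F_r\in S[X]$ be primitive, and put $\Phi=\prod_iF_i(X_i)$. Let $H\in S[X_1,\ldots,X_r]$ be nonzero, with no irreducible factor over $K$ in common with $\Phi$. Then there is $\mathbf a\in S^r$ such that $H(\mathbf a)$ is nonzero and coprime to $\Phi(\mathbf a)$.
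\end{lemma}

\begin{proof}
Let $Z$ be a new variable, and write $\mathbf X+Z=(X_1+Z,\ldots,X_r+Z)$. The polynomials $\Phi(\mathbf X+Z)$ and $H(\mathbf X+Z)$ are the images of $\Phi$ and $H$ under an automorphism of $K[\mathbf X,Z]$, so they have no common factor. By Gauss's lemma they generate the unit ideal of $K(\mathbf X)[Z]$. Hence the ideal they generate in $S[\mathbf X,Z]$ contains a nonzero $\Delta\in S[\mathbf X]$. As $S$ is an infinite domain, there is $\mathbf b\in S^r$ with $\Delta(\mathbf b)H(\mathbf b)\neq0$.

Let $\pp_1,\ldots,\pp_l$ be the height one primes containing $\Delta(\mathbf b)$. Since $d\geq2$, there is a nonzero $z\in\mm$ outside all of them. Its powers are distinct in $S$ and in each $S/\pp_i$. The polynomial $H(\mathbf b+Z)$ is nonzero, and $\Phi(\mathbf b+Z)=\prod_iF_i(b_i+Z)$ is primitive. So for large $j$ the point $\mathbf a=\mathbf b+z^j$ satisfies $H(\mathbf a)\neq0$ and $\Phi(\mathbf a)\notin\bigcup_i\pp_i$. Since $\Delta(\mathbf b)\in(\Phi(\mathbf a),H(\mathbf a))$, the two values are coprime.
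\end{proof}

The second lemma supplies the starting point of the construction. When $S$ is regular it is immediate: if $a$ and $c$ are two members of a regular system of parameters, then every $v\in a+cT$ lies in $M\setminus M^2$.

\begin{lemma}\label{seed}
There are coprime elements $a,c\in\mm$, with $c\neq0$, that have the following property. If $S$ is excellent and $K$ has characteristic $0$, then $(T/vT)_K$ is regular for every $v\in a+cT$.
\end{lemma}

\begin{proof}
Coprime pairs exist by prime avoidance, so assume that $S$ is excellent and $K$ has characteristic $0$. Choose a system of parameters $\pi,y_2,\ldots,y_d$ of $S$, with $\pi=p$ if $k$ has characteristic $p>0$. By the Cohen structure theorem, $T$ contains a complete discrete valuation ring $V$ with uniformizer $\pi$ and residue field $k$, and $T$ is finite over the power series ring $\Lambda_0=V[[y_2,\ldots,y_d]]$. Since $T$ is reduced and equidimensional, it embeds in $T\otimes_{\Lambda_0}\Frac\Lambda_0$, which is a finite product of finite separable extensions of $\Frac\Lambda_0$. The derivation $\partial/\partial y_2$ extends to this product. Multiplying it by a suitable nonzero $\delta\in\Lambda_0$, we get a derivation $D$ of $T$ with $D(\pi)=0$ and $D(y_2)=\delta$.

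We first choose $a$. Take a nonzero $f\in S$ such that $S_f$, and hence $T_f$, is regular. No height one prime of $T$ contains both $\pi$ and $y_2$, so none contains two of the elements $y_2-\pi^j$, $j\geq1$. Let $a$ be one of these elements that avoids the finitely many height one primes containing the nonzerodivisor $\delta f$. If $Q$ is a minimal prime of $aT$, then $\pi\notin Q$ and $T_Q$ is a discrete valuation ring. Moreover $a\notin Q^2T_Q$, because $D(a)=\delta\notin Q$. So $(T/aT)_Q$ is a field. By flat descent, $S/aS$ is regular at its minimal primes, and none of them contains $\pi$. The regular locus of $S/aS$ is open, so there is $g\in\pi S$, in no minimal prime of $aS$, such that $(S/aS)_g$ is regular. Then $(T/aT)_g$ is regular too.

Write $T=\Lambda/(w_1,\ldots,w_l)$ with $\Lambda=V[[Y_1,\ldots,Y_r]]$. For $v\in T$ with a lift $\tilde v\in\Lambda$, let $J(\tilde v)$ be the ideal of $T$ generated by $v$ and the minors of size $r-d+2$ of the Jacobian matrix of $w_1,\ldots,w_l,\tilde v$ with respect to the $Y_i$.

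Let $Q\in\spec T$ correspond to a maximal ideal of $T_g$, and let $\qq$ be its preimage in $\Lambda$. Then $\dim T/Q=1$ and $\pi\notin Q$. So $T/Q$ is finite over $V$, $\dim T_Q=d-1$, and $\Lambda_\qq$ is regular of dimension $r$. Since $\Frac V$ has characteristic $0$, for each $i$ there is a polynomial in $V[Y_i]\cap\qq$ whose derivative is not in $\qq$. The gradient map $\qq\Lambda_\qq/\qq^2\Lambda_\qq\to k(Q)^r$ is therefore onto, and hence bijective. It follows that, for $v\in Q$, we have $J(\tilde v)\not\subseteq Q$ exactly when $(T/vT)_Q$ has embedding dimension at most $d-2$. As this ring has dimension at least $d-2$,
\begin{equation}\label{jacobian}
J(\tilde v)\not\subseteq Q\iff(T/vT)_Q\text{ is regular of dimension }d-2.
\end{equation}

Applying \eqref{jacobian} to the nonzerodivisor $a$ gives $J(\tilde a)T_g=T_g$, so $g^N\in J(\tilde a)$ for some $N$. Put $c=g^{N+2}$, which is nonzero and coprime to $a$. For $v=a+ct$, use the lift $\tilde v=\tilde a+\tilde g^{N+2}\tilde t$. Then $J(\tilde a)\subseteq J(\tilde v)+g^{N+1}T$. Since $g\in M$, we get $g^N\in J(\tilde v)$. By \eqref{jacobian}, $(T/vT)_g$ is regular, and so is its localization $(T/vT)_K$.
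\end{proof}

\section{The Construction}

For $j\geq1$, let $\Sigma_j$ be the set of binary strings of length $j$, and let $U_j=S[X_\sigma:\sigma\in\Sigma_j]$ be a polynomial ring. At stage $j$ we will choose a nonzero $c_j\in\mm$ and elements $a_\sigma\in S$ for $\sigma\in\Sigma_j$. These choices define nonconstant polynomials $F_\sigma\in S[X]$ by
\[F_\sigma=X\quad(\sigma\in\Sigma_1),\qquad F_{\sigma0}=F_{\sigma1}=F_\sigma(a_\sigma+c_jX^e)\quad(\sigma\in\Sigma_j).\]
Put $\Phi_j=\prod_{\sigma\in\Sigma_j}F_\sigma(X_\sigma)$. It depends only on the stages before $j$.

\begin{definition}
A polynomial in $U_j$ is \emph{admissible} if it is nonzero and has no irreducible factor over $K$ in common with $\Phi_j$. A \emph{transition map} is an $S$-algebra map $U_j\to U_{j+1}$ of the form $X_\sigma\mapsto a_\sigma+c_jX_{\sigma'}^e$, where $\sigma'\in\{\sigma0,\sigma1\}$ is selected for each $\sigma\in\Sigma_j$.
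\end{definition}

Nonzero constants are admissible, and so are products of admissible polynomials. There are finitely many transition maps at each level, and they preserve admissibility. Indeed, a transition map makes $(U_{j+1})_K$ a free $(U_j)_K$-module. So the image $H'$ of an admissible polynomial is nonzero, and over $K$ it is a nonzerodivisor modulo $\prod_\sigma F_{\sigma'}(X_{\sigma'})$, the image of $\Phi_j$. The remaining factors of $\Phi_{j+1}$ involve only variables that do not occur in $H'$.

The ring $U_j$ is countable. As soon as $\Phi_j$ is defined, we list the admissible polynomials of $U_j$ as $H_{j,1},H_{j,2},\ldots$. We fix $a$ and $c$ as in Lemma \ref{seed}.

\begin{lemma}\label{choices}
Set $a_{\langle0\rangle}=a$, $a_{\langle1\rangle}=1$, and $c_1=c$. The later choices can be made so that the following hold.
\begin{enumerate}
\item For $j\geq1$ and $\sigma\in\Sigma_j$, the elements $F_\sigma(a_\sigma)$ and $c_j$ are coprime.
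\item Let $j\geq2$, and let $H'\in U_j$ be the image of some $H_{i,l}$ with $i,l\leq j$ under a composition of $j-i$ transition maps. Then $c_j\in H'\big((a_\sigma)_{\sigma\in\Sigma_j}\big)\mm$.
\end{enumerate}
In particular, for each nonzero $s\in S$ we have $c_j\in s\mm$ for all large $j$.
\end{lemma}

\begin{proof}
We also show by induction that every $F_\sigma$ is primitive. At level $1$, this and (1) are clear. Suppose that both hold at level $j-1$. Let $\tau\in\Sigma_{j-1}$, and let $\pp$ be a height one prime of $S$. If $c_{j-1}\in\pp$, then the constant term $F_\tau(a_\tau)$ of $F_{\tau0}=F_{\tau1}$ is not in $\pp$. If $c_{j-1}\notin\pp$, then the substitution $X\mapsto a_\tau+c_{j-1}X^e$ is injective on $(S/\pp)[X]$. So the polynomials at level $j$ are primitive.

Let $H$ be the product of $c$ and the finitely many polynomials $H'$ described in (2). It is admissible. Apply Lemma \ref{coprime} to $\Phi_j$ and $H$ to obtain $\mathbf a=(a_\sigma)_{\sigma\in\Sigma_j}$, and put $c_j=H(\mathbf a)$. Then $0\neq c_j\in\mm$, and (1) and (2) hold. The last assertion follows because $s$ is one of the $H_{1,l}$.
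\end{proof}

For an infinite binary sequence $\alpha$, let $\alpha|j$ be its initial segment of length $j$. By Lemma \ref{limit} there are elements $v_{\alpha,j}\in T$ with
\begin{equation}\label{recursion}
v_{\alpha,j}=a_{\alpha|j}+c_jv_{\alpha,j+1}^e\qquad(j\geq1).
\end{equation}
Put $v_\alpha=v_{\alpha,1}$. By induction, $v_\alpha=F_{\alpha|j}(v_{\alpha,j})$ for every $j$. For a set $\Gamma$ of infinite binary sequences, define the subrings
\[C_\Gamma=S[v_{\alpha,j}:\alpha\in\Gamma,\ j\geq1],\qquad B_\Gamma=(C_\Gamma)_{C_\Gamma\cap M}\]
of $T$.

\begin{lemma}\label{tame}
Let $\alpha_1,\ldots,\alpha_r\in\Gamma$ have distinct initial segments $\sigma_1,\ldots,\sigma_r$ of length $i$. If $H\in S[X_{\sigma_1},\ldots,X_{\sigma_r}]$ is admissible, then $H(v_{\alpha_1,i},\ldots,v_{\alpha_r,i})$ is a nonzero element of $S$ times a unit of $B_\Gamma$.
\end{lemma}

\begin{proof}
Write $H=H_{i,l}$ and take $j\geq\max(i,l,2)$. Choose transition maps from level $i$ to level $j$ that follow the branches $\alpha_1,\ldots,\alpha_r$. This is possible because the branches have already separated. The image $H'$ of $H$ involves only the variables $X_{\alpha_h|j}$. Put $s=H'(a_{\alpha_1|j},\ldots,a_{\alpha_r|j})$. By \eqref{recursion},
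\[H(v_{\alpha_1,i},\ldots,v_{\alpha_r,i})=H'(v_{\alpha_1,j},\ldots,v_{\alpha_r,j})\in s+c_jC_\Gamma.\]
Lemma \ref{choices} gives $0\neq c_j\in s\mm$. Hence $s\neq0$, and the displayed element lies in $s(1+\mm C_\Gamma)$.
\end{proof}

\begin{lemma}\label{wild}
The elements $v_\alpha$ have the following properties.
\begin{enumerate}
\item If $\alpha,\beta\in\Gamma$ are distinct, then $v_\alpha-v_\beta$ is a nonzero element of $S$ times a unit of $B_\Gamma$.
\item For all but finitely many $\alpha$, the element $v_\alpha$ is a nonzerodivisor of $T$.
\item If $\alpha$ begins with $1$, then $v_\alpha\notin M$. If $\alpha$ begins with $0$, then $v_\alpha\in a+cT$ and $v_\alpha$ is not a unit of $T_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma=\alpha|i$ and $\tau=\beta|i$ differ, then $F_\sigma(X_\sigma)-F_\tau(X_\tau)$ is admissible, so (1) follows from Lemma \ref{tame}. An associated prime of $T$ meets $S$ in zero. By (1), it contains $v_\alpha$ for at most one $\alpha$, which proves (2).

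In (3), only the last assertion is not immediate from \eqref{recursion}. Suppose that $\alpha$ begins with $0$ and that $v_\alpha T$ contains a nonzero $s\in S$. Choose $j$ with $c_j\in s\mm$, and put $b=F_{\alpha|j}(a_{\alpha|j})$. Then $b\equiv v_\alpha\pmod{c_jT}$, so $b\in\mm$ and
\[s\in(b,c_j)T\cap S=(b,c_j)S\subseteq bS+s\mm.\]
Thus $s\in bS$, and $b$ is a nonzero nonunit dividing $c_j$. A minimal prime of $bS$ has height one and contains $c_j$, contrary to Lemma \ref{choices}(1).
\end{proof}

We can now define the final ring. Let $\aleph_0\leq\kappa\leq\lambda\leq\cc$. Let $\Gamma_1$ be a set of $\lambda$ sequences beginning with $1$. If $\kappa=\aleph_0$, let $\Gamma_0=\emptyset$. Otherwise, let $\Gamma_0$ be a set of $\kappa$ sequences $\alpha$ beginning with $0$ for which $v_\alpha$ is a nonzerodivisor of $T$. Put $\Gamma=\Gamma_0\cup\Gamma_1$, $C=C_\Gamma$, and $B=B_\Gamma$.

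\section{Properties of the Final Ring}

We begin with the ring $B_K$. Its structure will show that $B$ is Noetherian, and will then let us count prime ideals and compute formal fibers.

\begin{lemma}\label{bezout}
Every finitely generated ideal of $B_K$ is principal. Every nonzero element of $B_K$ divides a finite product of powers of elements $v_\alpha$ with $\alpha\in\Gamma_0$.
\end{lemma}

\begin{proof}
Consider finitely many elements of $B_K$. Up to units they lie in $C$. By \eqref{recursion}, they then lie in $S[v_{\alpha_1,i},\ldots,v_{\alpha_r,i}]$ for some $\alpha_h\in\Gamma$ and some $i$, which we take so large that the strings $\sigma_h=\alpha_h|i$ are distinct. Let $E$ be obtained from $K[X_{\sigma_1},\ldots,X_{\sigma_r}]$ by inverting the admissible polynomials in these variables. By Lemma \ref{tame}, evaluation at the $v_{\alpha_h,i}$ defines a map $E\to B_K$.

The ring $E$ is a unique factorization domain whose prime elements are, up to associates, the irreducible factors of $\Phi=\prod_hF_{\sigma_h}(X_{\sigma_h})$. There are finitely many of these, so $E$ is a principal ideal domain and each nonzero element of $E$ divides a power of $\Phi$. The image of $\Phi$ is $\prod_hv_{\alpha_h}$, and the factors with $\alpha_h\in\Gamma_1$ are units of $B$. Both assertions follow.
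\end{proof}

\begin{theorem}\label{noetherian}
The ring $B$ is a local domain with completion $T$, and $S/sS=B/sB$ for every nonzero $s\in S$.
\end{theorem}

\begin{proof}
By Lemma \ref{bezout} and the choice of $\Gamma_0$, nonzero elements of $B_K$ are nonzerodivisors of $T_K$. So $B_K$ and its subring $B$ are domains, and $T_K$ is torsion-free over $B_K$. Since finitely generated ideals of $B_K$ are principal, $T_K$ is flat over $B_K$.

Let $0\neq s\in S$. For $j\geq i$, the element $v_{\alpha,i}$ is a polynomial over $S$ in $v_{\alpha,j}$, so it lies in $S+c_jC$. As $s$ divides $c_j$ for large $j$, the subring $S+sC$ contains all generators of $C$. Now apply Lemma \ref{flat} with $W=S\setminus\{0\}$.
\end{proof}

\begin{theorem}\label{count}
We have $|B|=\lambda$ and $|\spec B|=\kappa$. If $\kappa=\aleph_0$, then every nonzero ideal $I$ of $B$ is extended from $S$, and $B/I=S/(I\cap S)$.
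\end{theorem}

\begin{proof}
The elements $v_\alpha$ are distinct by Lemma \ref{wild}(1), and $|\Gamma|=\lambda$. Since $S$ is countable, $|B|=\lambda$.

By Theorem \ref{noetherian}, an ideal $I$ of $B$ that contains a nonzero element of $S$ is extended from $S$ and satisfies $B/I=S/(I\cap S)$. The prime ideals of this kind correspond bijectively to the nonzero primes of $S$, of which there are $\aleph_0$. The other primes of $B$ correspond to those of $B_K$, which we now know to be a principal ideal domain.

If $\kappa=\aleph_0$, then $\Gamma_0$ is empty and $B_K$ is a field by Lemma \ref{bezout}. Every nonzero ideal of $B$ then contains a nonzero element of $S$, and we are done. Suppose that $\kappa>\aleph_0$. Every nonzero prime of $B_K$ contains some $v_\alpha$ with $\alpha\in\Gamma_0$, and only one by Lemma \ref{wild}(1). Each such $v_\alpha$ is a nonzero nonunit of $B_K$ by Lemma \ref{wild}(3), so it lies in a finite, positive number of primes. Hence $B_K$ has exactly $\kappa$ prime ideals.
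\end{proof}

\begin{theorem}\label{excellent}
If $S$ is excellent, then so is $B$.
\end{theorem}

\begin{proof}
If $K$ has characteristic $p>0$, then $e=p$, and \eqref{recursion} shows that the differential of each $v_{\alpha,j}$ over $S$ vanishes. So $\Omega_{B/S}=0$, and Lemma \ref{unramified} applies.

Suppose that $K$ has characteristic $0$, and let $P\in\spec B$. If $\pp=P\cap S$ is nonzero, then $P=\pp B$ and $B/P=S/\pp$. The formal fiber of $B$ at $P$ is then the formal fiber of $S$ at $\pp$, which is geometrically regular.

If $P\cap S=0$, then $k(P)$ has characteristic $0$, and it is enough to prove that $T\otimes_Bk(P)$ is regular. For $P=0$, this ring is a localization of $T_K$, the generic formal fiber of $S$. Otherwise $P$ contains $v=v_\alpha$ for some $\alpha\in\Gamma_0$. By Lemma \ref{seed}, $(T/vT)_K$ is regular. It is faithfully flat over the Artinian ring $B_K/vB_K$, so the latter is a product of fields, one of which is $k(P)$. Therefore $T\otimes_Bk(P)$ is a direct factor of $(T/vT)_K$, and it is regular.
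\end{proof}

For example, let $n\geq2$, and let $S$ be $\mathbb F_p[x_1,\ldots,x_n]_{(x_1,\ldots,x_n)}$ or $\Z[x_2,\ldots,x_n]_{(p,x_2,\ldots,x_n)}$. Taking $\kappa=\aleph_0$ and $\lambda=\cc$ gives an excellent regular local ring of cardinality $\cc$ with the same lattice of ideals as $S$ and the same quotients by nonzero ideals.

\section{Uncountable Residue Fields}

It remains to show that the two cardinals must agree when the residue field is uncountable. We will cover the ring by pieces indexed by transcendental elements $t$ of the residue field. On the piece indexed by $t$, an element $u$ can be recovered from a suitable prime ideal containing $x-ty-y^2u$, where $x,y$ are parameters.

\begin{theorem}\label{rigid}
Let $R$ be a local domain of dimension at least two with uncountable residue field. Then $|\spec R|=|R|$.
\end{theorem}

\begin{proof}
We must show that $|R|\leq|\spec R|$. Localizing at a prime of height two preserves $|R|$, leaves the residue field uncountable, and does not enlarge the spectrum. So assume that $\dim R=2$, and let $k$ denote the residue field of $R$.

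Choose a minimal prime $Q$ of $\widehat R$ such that $D=\widehat R/Q$ has dimension two. Then $R\subseteq D$, and a system of parameters $x,y$ of $R$ is also one of $D$. Let $\qq_0$ be the ideal of $D[x/y]$ generated by the maximal ideal of $D$. Parameters are analytically independent \cite[Theorem 14.5]{Matsumura}, so $D[x/y]/\qq_0$ is a polynomial ring $k[z]$, where $z$ is the image of $x/y$. The prime $\qq_0$ is the radical of $yD[x/y]$.

The normalization $N$ of $D[x/y]$ is finite over it, because $D$ is complete. Choose a prime $\qq$ of $N$ lying over $\qq_0$. By incomparability, $\qq$ is minimal over $yN$, so $N_\qq$ is a discrete valuation ring. Hence there are $g\in N\setminus\qq$ and $\pi\in\qq$ such that $\qq E=\pi E$, where $E=N[1/g]$. Bars will denote images in the domain $\overline E=E/\pi E$, which is algebraic over its subring $k[z]$. Since $N/\qq$ is integral over $k[z]$, the image of $g$ divides a nonzero polynomial $\gamma(z)\in k[z]$ in $N/\qq$. By lying over, for each $t\in k$ with $\gamma(t)\neq0$ there is a prime $\nn_t$ of $E$ with
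\[\pi\in\nn_t\qquad\text{and}\qquad\overline{\nn_t}\cap k[z]=(z-t).\]

Let $\Theta$ be a transcendence basis of $k$ over its prime field $k_0$, and let $\Theta'=\{t\in\Theta:\gamma(t)\neq0\}$. This set is uncountable. For $t\in\Theta'$, put $k_t=k_0(\Theta\setminus\{t\})$, and let $L_t$ be the subring of $\overline E$ consisting of the elements algebraic over $k_t(z)$. Because $\Theta\cup\{z\}$ is a transcendence basis of $\Frac\overline E$, each element of $\overline E$ lies in $L_t$ for all but finitely many $t$. Moreover,
\begin{equation}\label{avoid}
L_t\cap\overline{\nn_t}=0.
\end{equation}
Indeed, a nonzero element of $L_t$ satisfies a polynomial equation over $k_t[z]$ with nonzero constant term $h(z)$, and so it divides $h(z)$ in $\overline E$. As $t$ is transcendental over $k_t$, we have $h(t)\neq0$, and thus $h(z)\notin\overline{\nn_t}$.

Fix a set of representatives for $\overline E$ in $E$. For $w\in E$ there is a unique sequence of representatives $w_0,w_1,\ldots$ with $w\equiv\sum_{i<j}w_i\pi^i\pmod{\pi^jE}$ for all $j$. Call the elements $\overline{w_i}$ the \emph{digits} of $w$. If $w\neq w'$, then by Krull's intersection theorem there is a first index $i$ at which their digits differ, and
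\begin{equation}\label{digits}
w-w'=\pi^ib\qquad\text{with}\qquad\overline b=\overline{w_i}-\overline{w'_i}\neq0.
\end{equation}
Let $R_t$ be the set of $u\in R$ such that all digits of $y^2u$ lie in $L_t$. An element has only countably many digits and $\Theta'$ is uncountable, so $R=\bigcup_{t\in\Theta'}R_t$.

Fix $t\in\Theta'$ and a lift $\tilde t\in R$. For $u\in R_t$, the element $f_u=x/y-\tilde t-yu$ has image $z-t$ in $\overline E$, so $f_u\in\nn_t\setminus\pi E$. Choose a height one prime $\pp_u$ of $E$ with $f_u\in\pp_u\subseteq\nn_t$. It is different from the prime $\pi E$, so $\pi\notin\pp_u$. The prime $P_u=\pp_u\cap R$ contains $yf_u=x-\tilde ty-y^2u$.

Suppose that $u,u'\in R_t$ are distinct and $P_u=P_{u'}$. Then $y^2u-y^2u'\in\pp_u$. By \eqref{digits}, this element equals $\pi^ib$ with $0\neq\overline b\in L_t$, and by \eqref{avoid}, $b\notin\nn_t$. So neither $\pi$ nor $b$ lies in $\pp_u$, a contradiction. Thus $u\mapsto P_u$ is injective on $R_t$. Using Lemma \ref{bounds}, we conclude that
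\[|R|\leq|\Theta'|\cdot|\spec R|\leq|k|\cdot|\spec R|=|\spec R|.\qedhere\]
\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{bounds} and Theorem \ref{rigid}. In case (b), Theorem \ref{base} gives a domain precompletion of cardinality $\lambda$, excellent when required, and it has $\lambda$ prime ideals by Theorem \ref{rigid}. In case (a), Theorem \ref{base} gives a countable domain precompletion $S$, excellent when required. The ring $B$ constructed from $S$ in section 5 has all the stated properties by Theorems \ref{noetherian}, \ref{count}, and \ref{excellent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Clearly (ii) implies (i). Let $R$ be as in (i), and let $P$ be a prime of height two, so that $|R_P|=\lambda$. Then $\kappa$ is infinite by Lemma \ref{bounds}, and $\kappa\leq\lambda$ because $R$ is Noetherian. If $k(P)$ is countable, then $\lambda\leq\cc$ by Lemma \ref{bounds}. Otherwise $\lambda=|\spec R_P|\leq\kappa$ by Theorem \ref{rigid}. This proves (iii).

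Assume (iii). Choose a field $k$ of the desired residue characteristic, countable if $\lambda\leq\cc$ and of cardinality $\lambda=\kappa$ otherwise. Let $T=k[[x_1,\ldots,x_n]]$ or, for mixed characteristic, $T=V[[x_2,\ldots,x_n]]$, where $V$ is a Cohen ring of $k$. Theorem \ref{main} gives an excellent local domain with completion $T$, $\kappa$ prime ideals, and $\lambda$ elements. It is regular of dimension $n$ because $T$ is.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Hochster}
M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem{Colbert}
C.~Colbert, \emph{Enlarging localized polynomial rings while preserving their prime ideal structure}, J. Algebra (2018).

\bibitem{LM}
S.~Loepp and A.~Michaelsen, \emph{Uncountable $n$-dimensional excellent regular local rings with countable spectra}, arXiv:1811.07675.

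\bibitem{BGLSZ}
E.~Barrett, E.~Graf, S.~Loepp, K.~Strong, and S.~Zhang, \emph{Cardinalities of prime spectra of precompletions}, in Commutative Algebra: 150 Years with Roger and Sylvia Wiegand, Amer. Math. Soc., 2021; arXiv:1911.06648.

\bibitem{LY2}
S.~Loepp and T.~Yu, \emph{Completions of uncountable local rings with countable spectra}, arXiv:2005.08964.

\bibitem{Mycielski}
J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem{Heitmann}
R.~Heitmann, \emph{Completions of local rings with an isolated singularity}, J. Algebra \textbf{163} (1994), 538--567.

\bibitem{HRW}
W.~Heinzer, C.~Rotthaus, and S.~Wiegand, \emph{Integral Domains Inside Noetherian Power Series Rings: Constructions and Examples}, Amer. Math. Soc., 2021.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{EGA}
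A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem{LY1}
S.~Loepp and T.~Yu, \emph{Completions of countable excellent domains and countable noncatenary domains}, arXiv:2005.06911.

\bibitem{CL}
P.~Charters and S.~Loepp, \emph{Semilocal generic formal fibers}, J. Algebra \textbf{278} (2004), 370--382; arXiv:math/0310344.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{BDN}
A.~Bodin, P.~D\`ebes, and S.~Najib, \emph{Prime and coprime values of polynomials}, Enseign. Math. \textbf{66} (2020).

\end{thebibliography}

\end{document}
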